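\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Ht}{\widetilde{H}}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\coarm}{coarm}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\syt}{SYT}
\DeclareMathOperator{\llt}{LLT}
\DeclareMathOperator{\grFrob}{grFrob}

\title[Haglund's identity for arbitrary shapes]{Haglund's identity for multi-$t$ Macdonald polynomials of arbitrary shape}
\author{Claude}
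\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lee, Oh, and Rhoades proved Haglund's conjecture that two-row multi-$t$ Macdonald polynomials specialize to unicellular LLT polynomials. For every partition, we determine exactly which Dyck paths satisfy this identity. When the rows are cliques of the path, as in the conjecture, we prove that the two sides always differ by $(1-q)^2$ times a Schur positive function.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{modified Macdonald polynomials} $\Ht_\mu[X;q,t]$ are plethystic transforms of the symmetric functions of \cite{Mac88}. The formula of Haglund, Haiman, and Loehr \cite{HHL05} writes $\Ht_\mu$ as a sum over fillings of the partition $\mu$, in which a descent at a cell $i$ has weight $q^{-\arm(i)}t^{\leg(i)+1}$. Giving each cell its own parameter $t_i$ produces the \emph{multi-$t$ Macdonald polynomial} $\Ht_\mu[X;q,t_1,t_2,\dots]$. We number the cells $1,\dots,n$ in reading order, from the top row to the bottom row and from left to right in each row. If $i$ is not in the bottom row, $b(i)$ denotes the cell directly below it.

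The \emph{unicellular LLT polynomials} $\llt_h[X;q]$ form a subfamily of the polynomials of Lascoux, Leclerc, and Thibon \cite{LLT97}. They are indexed by \emph{Dyck paths}, which we record as weakly increasing sequences $h=(h_1,\dots,h_n)$ with $i\le h_i\le n$. The \emph{graph} of $h$ has an edge $\{i,j\}$ whenever $i<j\le h_i$, and a \emph{clique of $h$} is a clique of this graph. For a partition $\mu\vdash n$ and a Dyck path $h$ of size $n$, let $\Ht^h_\mu[X;q]$ be the multi-$t$ Macdonald polynomial specialized at
\begin{equation}\label{eq:spec}
t_i^{\leg(i)+1}=q^{h_i-i-\coarm(i)}.
\end{equation}
This is well defined, since $t_i$ enters only through the displayed power.

Haglund conjectured, and Lee, Oh, and Rhoades proved \cite[Theorem~1.1]{LOR22}, that $\Ht^h_\mu=\llt_h$ when $\mu=(n-k,k)$ has two rows, $h_1\ge k$, and $h_{k+1}=n$. These conditions say that both rows are cliques of $h$. (They state the result with $t_i=q^{h_{k+1-i}-k}$. The first step of their proof, which commutes horizontal and vertical dominoes, identifies that specialization with $\Ht^h_\mu$.)

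We remove the restriction on the number of rows. Call $h$ \emph{$\mu$-flat} if the bottom row of $\mu$ is a clique of $h$ and every other cell $i$ satisfies
\[
h_{b(i)}=\begin{cases} h_{h_i}&\text{if } h_i\ge b(i),\\ h_{h_i+1}&\text{if } h_i<b(i).\end{cases}
\]
Throughout, \emph{Schur positive} means that all Schur coefficients lie in $\mathbb{N}[q,q^{-1}]$.

\begin{thm}\label{thm:main}
Let $\mu$ be any partition of $n$ and let $h$ be any Dyck path of size $n$.
\begin{enumerate}[(a)]
\item We have $\Ht^h_\mu[X;q]=\llt_h[X;q]$ if and only if $h$ is $\mu$-flat.
\item If every row of $\mu$ is a clique of $h$, then
\[
\frac{\Ht^h_\mu[X;q]-\llt_h[X;q]}{(1-q)^2}
\]
is Schur positive.
\end{enumerate}
\end{thm}

If $\mu$ has two rows and both are cliques, all the heights compared in the definition of flatness equal $n$, so we recover the theorem of \cite{LOR22}. For an example with three rows, take $\mu=(3,3,3)$. Every path $(h_1,h_2,h_3,c,c,c,9,9,9)$ with $3\le h_1\le h_2\le h_3\le 6\le c\le 9$ is $\mu$-flat. On the other hand, $h=(3,3,4,4)$ is not $(1^4)$-flat, and the quotient in (b) is $q\,s_{(2,2)}$.

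One might hope to reach every unicellular LLT polynomial by choosing the shape and the parameters freely. This is impossible.

\begin{thm}\label{thm:no}
Let $n\ge 65$ and let $h$ be the Dyck path with
\[
(h_1-1,h_2-2,\dots,h_n-n)=(1,2,2,3,3,\dots,3,2,2,2,1,1,0).
\]
Then $\llt_h[X;q]\neq\Ht_\mu[X;q,t_1,t_2,\dots]$ for every $\mu\vdash n$ and all values of the $t_i$ in any field containing $\QQ(q)$.
\end{thm}

The ``if'' direction of Theorem~\ref{thm:main}(a) extends the method of \cite{HNY20,LOR22}, which combines linearity in $q^{h_i}$ with the modular law \cite{GP13,Lee21,AN21}. Part (b) requires a new ingredient: when the hypothesis of the modular law is dropped, the law survives as an inequality (Theorem~\ref{thm:ineq}). We prove this by commutative algebra, using the modules of Masuda and Sato \cite{MS22}. Our argument applies to arbitrary Dyck paths with weighted corners in the sense of Carlsson and Mellit \cite{CM18}; see \cite{KLO22,CO26} for other identities in that setting.

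Section~\ref{sec:background} fixes notation, and Section~\ref{sec:proof} proves the inequality and Theorem~\ref{thm:main}. In Section~\ref{sec:spec} we treat ordinary Macdonald polynomials at $t=q^k$, prove a converse to a Schur expansion of Huh, Nam, and Yoo \cite{HNY20}, and prove Theorem~\ref{thm:no}. Section~\ref{sec:conclusion} records what remains open.

\section{Background}\label{sec:background}

\subsection{Combinatorics}
We draw partitions in French notation, and $(r,j)$ is the cell in row $r$ from the bottom and column $j$ from the left. The \emph{arm}, \emph{coarm}, and \emph{leg} of a cell count the cells to its right, to its left, and above it. For any integer $e$ we put $[e]_q=(1-q^e)/(1-q)$. Intervals $[a,b]$ consist of integers.

A \emph{corner} of a Dyck path $g$ is an index $i<n$ with $g_i<g_{i+1}$. A \emph{marked path} is a pair $(g,C)$ in which $C$ is a set of corners of $g$. For $S\subseteq C$, raising $g_i$ by one for each $i\in S$ gives a Dyck path $g+S$.

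A partition $\mu$ determines a marked path $(g^\mu,C^\mu)$. Here $C^\mu$ is the set of cells outside the bottom row, and
\[
g^\mu_i=b(i)-1=i+\arm(i)+\coarm(i)\quad (i\in C^\mu),\qquad g^\mu_i=n\quad(i\notin C^\mu).
\]
The elements of $C^\mu$ are corners because $b$ is strictly increasing and $b(i)\le n$. The edges of $g^\mu$ are the attacking pairs of \cite{HHL05}.

\subsection{LLT polynomials and multi-$t$ Macdonald polynomials}
For a word $w\in\mathbb{Z}_{>0}^n$, put $x^w=x_{w_1}\cdots x_{w_n}$, and let $\inv_g(w)$ count the pairs $i<j\le g_i$ with $w_i>w_j$. Then
\[
\llt_g[X;q]=\sum_w q^{\inv_g(w)}x^w
\]
is a symmetric function. For a marked path $(g,C)$ and $D\subseteq C$, let $\llt_{g,C,D}$ be the same sum restricted to the words with $\{r\in C: w_r>w_{g_r+1}\}=D$. For $\epsilon\in\{0,1\}$ we have $1-q^\epsilon=(1-q)\epsilon$ and $q^\epsilon-q=(1-q)(1-\epsilon)$. Comparing the weights of each word therefore gives
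\begin{equation}\label{eq:incl}
(1-q)^{|C|}\llt_{g,C,D}=\sum_{S\subseteq C}(-1)^{|S\cap D|}(-q)^{|C\setminus(S\cup D)|}\llt_{g+S}.
\end{equation}
In particular, $\llt_{g,C,D}$ is symmetric. For $(g^\mu,C^\mu)$ these are the LLT polynomials of tuples of ribbons from \cite[Section~3]{HHL05}, and the definition of the multi-$t$ Macdonald polynomial reads
\begin{equation}\label{eq:multi}
\Ht_\mu[X;q,t_1,t_2,\dots]=\sum_{D\subseteq C^\mu}\Big(\prod_{i\in D}q^{-\arm(i)}t_i^{\leg(i)+1}\Big)\llt_{g^\mu,C^\mu,D}.
\end{equation}

For a marked path $(g,C)$ and a Dyck path $h$ of the same size, define
\[
F^h_{g,C}=\sum_{D\subseteq C}q^{\sum_{r\in D}(h_r-g_r)}\llt_{g,C,D}.
\]
Thus $\Ht^h_\mu=F^h_{g^\mu,C^\mu}$ and $\llt_h=F^h_{h,\emptyset}$. Each $F^h_{g,C}$ has the form
\begin{equation}\label{eq:P}
P=\sum_w x^w\prod_{i<j,\ w_i>w_j}q^{e_{ij}},
\end{equation}
where $e_{ij}=1$ for $j\le g_i$, $e_{i,g_i+1}=h_i-g_i$ for $i\in C$, and $e_{ij}=0$ otherwise. For any integers $e_{ij}$, put $a_i=\sum_{j>i}e_{ij}$ and $c_j=\sum_{i<j}e_{ij}$. The coefficients of $x_1^{n-1}x_2$, $x_1x_2^{n-1}$, and $x_1^{n-2}x_2^2$ in \eqref{eq:P} are, respectively,
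\begin{equation}\label{eq:coeffs}
\sum_i q^{a_i},\qquad \sum_j q^{c_j},\qquad \sum_{i<j}q^{a_i+a_j-e_{ij}}.
\end{equation}

\subsection{Modules for unicellular LLT polynomials}
Let $R=\CC[y_1,\dots,y_n]$ with $\deg y_a=1$, and let $R_+=(y_1,\dots,y_n)$. For a graph $E$ on $[1,n]$, define
\[
M_E=\big\{f\in R[\Sym_n]: f\cdot(1-(a\,b))\in (y_a-y_b)R[\Sym_n]\text{ for every edge }\{a,b\}\text{ of }E\big\}.
\]
This is a finitely generated graded $R$-module, on which $\Sym_n$ acts $R$-linearly by left multiplication. We write $M_g$ when $E$ is the graph of a Dyck path $g$, and $\grFrob$ for the graded Frobenius characteristic.

\begin{thm}[{\cite[Section~4]{MS22}}]\label{thm:MS}
For every Dyck path $g$, the $R$-module $M_g$ is free, and $\grFrob(M_g/R_+M_g)=\llt_g[X;q]$.
\end{thm}

In \cite{MS22}, $M_g$ is the equivariant cohomology of the twin of a regular semisimple Hessenberg variety, with the dagger action, and its character is obtained from \cite{BC18,CM18}. That paper counts ascents rather than inversions, which gives the same symmetric function after reversing the alphabet.

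\section{Extending Haglund's identity}\label{sec:proof}

We write $F\succeq G$ if $(F-G)/(1-q)^2$ is Schur positive.

\subsection{An LLT inequality}
A \emph{triple of type $(i,j)$} consists of Dyck paths $g^0,g^1,g^2$ that agree outside position $i$ and satisfy $g^s_i=j-1+s$. Note that $i<j$. The triple is \emph{modular} if $g^0_j=g^0_{j+1}$. We begin with the known modular law and include its short proof.

\begin{proposition}[\cite{Lee21,HNY20}]\label{prop:modular}
For a modular triple, $[2]_q\llt_{g^1}=q\llt_{g^0}+\llt_{g^2}$.
\end{proposition}
\begin{proof}
A word $w$ contributes $q^{\inv_{g^0}(w)}x^w$ times a scalar to the difference of the two sides. The scalar is $q^2-q$ if $w_j<w_i\le w_{j+1}$, is $1-q$ if $w_{j+1}<w_i\le w_j$, and is $0$ otherwise. We have $g^0_r<j$ for $r\le i$ and $g^0_r>j$ for $r>i$. Hence $j$ and $j+1$ are adjacent in $g^0$ and have the same other neighbors. Exchanging $w_j$ and $w_{j+1}$ takes the words of the first kind bijectively to those of the second kind and raises $\inv_{g^0}$ by one. So the contributions cancel.
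\end{proof}

The aim of this subsection is the following extension to arbitrary triples.

\begin{thm}\label{thm:ineq}
Let $(g^0,g^1,g^2)$ be a triple of type $(i,j)$. Let $N$ be a set of common corners of the three paths with $i,j,j+1\notin N$, and let $D\subseteq N$. Then
\[
[2]_q\llt_{g^1,N,D}\ \succeq\ q\llt_{g^0,N,D}+\llt_{g^2,N,D},
\]
with equality if the triple is modular.
\end{thm}

The positivity will come from a standard fact of commutative algebra. Let $A$ be a polynomial ring over $\CC$ with the standard grading. Let $K=(K_L\to\cdots\to K_0)$ be a complex of finitely generated graded free $A$-modules with an $A$-linear action of $\Sym_n$. Put
\[
\chi(K)=\sum_d(-1)^d\grFrob(K_d/A_+K_d)=(1-q)^{\dim A}\sum_d(-1)^d\grFrob(H_d(K)).
\]
The \emph{support} of $K$ is the closed set of points at which its localization is not exact.

\begin{proposition}\label{prop:acyclic}
Suppose that the support of $K$ is empty or has codimension at least $L$. Then $\chi(K)/(1-q)^L$ is Schur positive, and it vanishes only if $K$ is exact.
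\end{proposition}
\begin{proof}
We use the acyclicity lemma \cite[Chapitre~I, Lemme~1.8]{PS73} in the following form. Over a Noetherian local ring of depth at least $L$, a complex $K_L\to\cdots\to K_0$ of finite free modules whose homology in positive degrees has finite length has no homology in positive degrees. If $\bigoplus_{d>0}H_d(K)$ were nonzero, localizing at a minimal prime of its support would contradict this.

So $K$ resolves $H=H_0(K)$, and we may assume $H\ne0$. By the Auslander--Buchsbaum formula, $\operatorname{depth}H\ge\dim A-L\ge\dim H$. Hence $H$ is Cohen--Macaulay of dimension $\dim A-L$, and a generic sequence of $\dim A-L$ linear forms is regular on $H$. The quotient of $H$ by these forms is a nonzero finite-dimensional graded $\Sym_n$-module. Its characteristic is $(1-q)^{\dim A-L}\grFrob(H)=\chi(K)/(1-q)^L$.
\end{proof}

Fix a triple of type $(i,j)$, and write $M_s=M_{g^s}$, $\alpha=y_i-y_j$, and $\beta=y_i-y_{j+1}$. Then
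\[
\alpha M_0\subseteq M_1\subseteq M_0,\qquad \beta M_1\subseteq M_2\subseteq M_1.
\]
Put $A=R/(y_j-y_{j+1})$ and $\overline M_s=M_s\otimes_RA$. The maps $f\mapsto(f,\beta f)$ and $(f',f'')\mapsto\alpha f'-f''$ induce a sequence
\[
T=T(g^0,g^1,g^2)=\Big(\overline M_1(-1)\longrightarrow \overline M_0(-1)\oplus\overline M_2\longrightarrow\overline M_1\Big),
\]
where $(-1)$ raises degrees by one. This is a complex because $\alpha=\beta$ in $A$. By Theorem~\ref{thm:MS}, its terms are free over $A$ and
\begin{equation}\label{eq:chiT}
\chi(T)=[2]_q\llt_{g^1}-q\llt_{g^0}-\llt_{g^2}.
\end{equation}

\begin{proposition}\label{prop:local}
Let $\eta\in\CC^n$ satisfy $\eta_j=\eta_{j+1}$.
\begin{enumerate}[(a)]
\item If $\eta_i\ne\eta_j$, then $T$ is exact at $\eta$.
\item If $\eta_i=\eta_j$, let $B=\{a:\eta_a=\eta_i\}$. After renumbering $B$ in order, the induced graphs $g^s|_B$ form a triple. If its complex $T_B$ is exact, then $T$ is exact at $\eta$.
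\end{enumerate}
\end{proposition}
\begin{proof}
An edge $\{a,b\}$ with $\eta_a\ne\eta_b$ imposes no condition on the localization of $M_E$ at $\eta$. In case (a), the maps $\alpha:M_0\to M_1$ and $\beta:M_1\to M_2$ therefore become isomorphisms, which gives exactness.

For (b), a graph on an ordered set comes from a Dyck path exactly when the interval spanned by each edge is a clique. Induced subgraphs inherit this property. Since $i,j,j+1\in B$, the graphs $g^s|_B$ form a triple. Deleting the edges between $B$ and its complement $B'$ does not change the localizations at $\eta$. After this deletion, $M_s$ becomes a direct sum of copies of $M_{g^s|_B}\otimes_\CC M_{g^s|_{B'}}$, indexed by the left cosets of $\Sym_B\times\Sym_{B'}$. The second factor is independent of $s$. So $T$ agrees at $\eta$ with a direct sum of copies of $T_B\otimes_\CC M_{g^0|_{B'}}$.
\end{proof}

The next statement lifts Proposition~\ref{prop:modular} to modules. Other module-theoretic and geometric forms of the modular law appear in \cite{HMS23,KL23}.

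\begin{proposition}\label{prop:exact}
For a modular triple, the complex $T$ is exact.
\end{proposition}
\begin{proof}
First let $n=3$, where the only triple is $(1,3,3)$, $(2,3,3)$, $(3,3,3)$. We claim that $M_1=\alpha M_0+M_2$. The modules $M_s$ can be defined inside $R\otimes V$ for any right $\Sym_3$-module $V$, compatibly with direct sums. So it suffices to check the sign representation and the permutation representation $\CC^3$.

For the sign representation, $M_0=(y_2-y_3)R$ and $M_1=\alpha M_0$. For $\CC^3$, an edge $\{a,b\}$ imposes the condition $f_a\equiv f_b \pmod{y_a-y_b}$ on $f=(f_1,f_2,f_3)\in R^3$. Given $f\in M_1$, write $f_2-f_3=(y_2-y_3)u$. Then $f''=(f_3+\beta u,f_2,f_3)$ lies in $M_2$, because $f_3+\beta u-f_2=\alpha u$. Moreover $f-f''=(f_1-f_2-\alpha u,0,0)\in\alpha M_0$. This proves the claim, so $H_0(T)=0$. The module $H_2(T)$ lies in a free module and is torsion by Proposition~\ref{prop:local}(a), so it vanishes. Since $\chi(T)=0$ by Proposition~\ref{prop:modular}, also $H_1(T)=0$.

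For general $n$, Proposition~\ref{prop:local} now shows that the support of $T$ lies in the hyperplane $\alpha=0$ of $\operatorname{Spec}A$ and omits the points with $B=\{i,j,j+1\}$. It is therefore empty or of codimension at least $2$. As $\chi(T)=0$, Proposition~\ref{prop:acyclic} shows that $T$ is exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
For each $S\subseteq N$, the paths $g^s+S$ form a triple of type $(i,j)$. It is modular if the original triple is, because $j,j+1\notin N$. The assertion about equality thus follows from \eqref{eq:incl} and Proposition~\ref{prop:modular}.

In general, let $T^S=T(g^0+S,g^1+S,g^2+S)$. For $r\in N$, write $g_r$ for the common value of the $g^s_r$, and put $\alpha_r=y_r-y_{g_r+1}$. For $r\in N\setminus S$ we define a chain map
\[
\begin{cases}
T^{S\cup\{r\}}\to T^S,\ \text{induced by inclusion},&\text{if } r\in D,\\
T^S\to T^{S\cup\{r\}},\ \text{induced by multiplication by }\alpha_r,&\text{if } r\notin D.
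\end{cases}
\]
All maps involved come from multiplication by polynomials in $R[\Sym_n]$, so we obtain a commutative cube of complexes. Raise the homological degrees of $T^S$ by $|S\cap D|+|N\setminus(S\cup D)|$ and its internal degrees by $|N\setminus(S\cup D)|$. The total complex $K$ of the cube has length $L=|N|+2$. By \eqref{eq:incl} and \eqref{eq:chiT},
\[
\chi(K)=(1-q)^{|N|}\big([2]_q\llt_{g^1,N,D}-q\llt_{g^0,N,D}-\llt_{g^2,N,D}\big).
\]
By Proposition~\ref{prop:acyclic}, it suffices to show that the support of $K$ is empty or has codimension at least $|N|+2$.

Where $\alpha\ne0$, every $T^S$ is exact. Where some $\alpha_r\neq 0$, all maps in direction $r$ are isomorphisms. In both cases $K$ is exact, so its support lies in the linear subspace
\[
Z=\{\eta:\ \eta_i=\eta_j=\eta_{j+1},\ \ \eta_r=\eta_{g_r+1}\text{ for all }r\in N\}.
\]
Draw the arrows $i\to j$, $j\to j+1$, and $r\to g_r+1$ for $r\in N$. Each arrow points to a larger vertex, and at most one arrow leaves each vertex because $i,j\notin N$. So the arrows form a forest, and in each tree only the largest vertex has no outgoing arrow. In particular, $Z$ has codimension $|N|+1$ in $\operatorname{Spec}A$.

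At a generic point $\eta\in Z$, the set $B$ of Proposition~\ref{prop:local}(b) is the tree containing $i$. Since $j+1\notin N$, we have $j+1=\max B$. Thus $j$ and $j+1$ are the last two vertices of $B$, and they are adjacent. Hence the triple induced on $B$ by the paths $g^s+S$ is modular for every $S$. By Propositions~\ref{prop:local} and~\ref{prop:exact}, every $T^S$ is exact at $\eta$, and so is $K$. The support of $K$ is therefore a proper closed subset of $Z$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We prove the theorem for all marked paths. A Dyck path $h$ \emph{fits} $(g,C)$ if $h_i=g_i$ for all $i\notin C$. In that case, for $i\in C$ we put
\[
I_i=\begin{cases}[g_i+1,\,h_i]&\text{if }h_i>g_i,\\ [h_i+1,\,g_i+1]&\text{if }h_i\le g_i.\end{cases}
\]
We say that $i$ \emph{blocks} if $i\in C$ and $h_{i+1}\le g_i$, and we consider the condition
\begin{equation}\label{eq:star}
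\text{if $i<m$ and $i,i+1,\dots,m-1$ all block, then $h_i\ge m$.}
\end{equation}

\begin{thm}\label{thm:general}
Suppose that $h$ fits the marked path $(g,C)$.
\begin{enumerate}[(a)]
\item We have $F^h_{g,C}=\llt_h$ if and only if $h$ is constant on $I_i$ for every $i\in C$.
\item If \eqref{eq:star} holds, then $F^h_{g,C}\succeq\llt_h$.
\end{enumerate}
\end{thm}

We will remove the marks one at a time. For fixed $i$, let $g[v]$ be the sequence obtained from $g$ by changing its $i$-th entry to $v$.

\begin{proposition}\label{prop:remove}
Let $h$ fit $(g,C)$, let $i\in C$, and put $N=C\setminus\{i\}$. Suppose that $(g[h_i],N)$ is a marked path and that $I_i\cap C=\emptyset$. Then $F^h_{g,C}\succeq F^h_{g[h_i],N}$, with equality if $h$ is constant on $I_i$.
\end{proposition}
\begin{proof}
The integers $v$ for which $(g[v],N)$ is a marked path form an interval containing $g_i$, $g_i+1$, and $h_i$. For such $v$, put $E_v=F^h_{g[v],N}$. If $j\in I_i$, then $j-1$ and $j$ lie in this interval, so we may define
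\[
\Phi_j=E_{j-1}+[h_i-j+1]_q\,(E_j-E_{j-1}).
\]
Since $1+[e]_q(q^\epsilon-1)=q^{e\epsilon}$ for $\epsilon\in\{0,1\}$, comparing the weights of each word gives $\Phi_{g_i+1}=F^h_{g,C}$. At the other endpoint of $I_i$, which is $h_i$ or $h_i+1$, the value of $\Phi$ is $E_{h_i}$.

Let $j,j+1\in I_i$. From $[e+1]_q=1+q[e]_q$ we get
\begin{equation}\label{eq:step}
\Phi_j-\Phi_{j+1}=[h_i-j]_q\big([2]_qE_j-qE_{j-1}-E_{j+1}\big).
\end{equation}
As $j,j+1\notin C$, Theorem~\ref{thm:ineq} applies to the triple $(g[j-1],g[j],g[j+1])$ and each $D\subseteq N$. Hence the second factor in \eqref{eq:step} is $\succeq0$. It vanishes if $h_j=h_{j+1}$, because $g_j=h_j$ and $g_{j+1}=h_{j+1}$.

If $h_i>g_i$, then $h_i-j>0$, and so $\Phi_j\succeq\Phi_{j+1}$. If $h_i\le g_i$, then $h_i-j<0$ and $-[h_i-j]_q\in\mathbb{N}[q^{-1}]$, and so $\Phi_{j+1}\succeq\Phi_j$. In either case, the result follows by moving through $I_i$ from $g_i+1$ to the other endpoint.
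\end{proof}

A single coefficient detects every failure of the identity.

\begin{proposition}\label{prop:coefficient}
If $h$ fits $(g,C)$ and $n\ge 2$, the coefficient of $x_1^{n-2}x_2^2$ in $F^h_{g,C}-\llt_h$ is
\[
(1-q)^2\sum_{i\in C}\sum_{j\in I_i}q^{\,h_i-i-j-1+\min(h_j,h_{g_i+1})}\,\big[\,|h_j-h_{g_i+1}|\,\big]_q.
\]
\end{proposition}
\begin{proof}
Both functions have the form \eqref{eq:P} with $a_i=h_i-i$. We compare the terms with a fixed $i$ in the last sum of \eqref{eq:coeffs}. They agree if $i\notin C$. For $i\in C$, put $p=g_i+1$ and $e=h_i-g_i$. If $e\ge1$, their difference is $q^{a_i}$ times
\[
(q^{-e}-q^{-1})q^{a_p}+(1-q^{-1})\sum_{p<j\le h_i}q^{a_j}=(1-q^{-1})\sum_{j\in I_i}q^{-j}\big(q^{h_j}-q^{h_p}\big).
\]
If $e\le0$, it is $q^{a_i}$ times
\[
(q^{-e}-1)q^{a_p}-(1-q^{-1})\sum_{h_i<j<p}q^{a_j}=(1-q^{-1})\sum_{j\in I_i}q^{-j}\big(q^{h_p}-q^{h_j}\big).
\]
For $j\in I_i$ we have $h_j\ge h_p$ in the first case and $h_j\le h_p$ in the second. Summing over $i$ gives the formula.
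\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The ``only if'' direction of (a) follows from Proposition~\ref{prop:coefficient}, since the double sum there has no cancellation.

Next we show that \eqref{eq:star} holds if $h$ is constant on every $I_r$. Suppose that $i<m$ and that $i,\dots,m-1$ all block. For $i\le r<m$ we have
\begin{equation}\label{eq:chain}
h_r\le h_{r+1}\le g_r<g_{r+1}.
\end{equation}
In particular $m\in C$, and $I_r=[h_r+1,g_r+1]$ for $i\le r\le m$. Consecutive intervals $I_r$ and $I_{r+1}$ share the element $g_r+1$, so $h$ is constant on $[h_i+1,g_m+1]$. If $h_i<m$, this interval contains $m$, and then $h_m=h_{g_m+1}>g_m$. This contradicts \eqref{eq:chain}.

It remains to show, assuming \eqref{eq:star}, that $F^h_{g,C}\succeq\llt_h$, with equality if $h$ is constant on every $I_r$. We use induction on $|C|$. If $C=\emptyset$, then $g=h$ and there is nothing to prove. Otherwise let $m=\max C$, and let $i\le m$ be minimal such that $i,\dots,m-1$ all block. We check the hypotheses of Proposition~\ref{prop:remove} for this $i$.
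\begin{itemize}
\item If $i-1\in C$, then $i-1$ does not block, so $g_{i-1}<h_i$. If $i>1$ and $i-1\notin C$, then $g_{i-1}=h_{i-1}\le h_i$.
\item If $i=m$, then $h_i\le h_{i+1}=g_{i+1}$, and all elements of $I_i$ exceed $i=m$.
\item If $i<m$, then $h_i<g_{i+1}$ and $I_i=[h_i+1,g_i+1]$ by \eqref{eq:chain}. All elements of $I_i$ exceed $m$ by \eqref{eq:star}.
\end{itemize}
So $(g[h_i],C\setminus\{i\})$ is a marked path, and $I_i\cap C=\emptyset$. The path $h$ fits this new marked path. The remaining intervals $I_r$ are unchanged and no new index blocks, so \eqref{eq:star} still holds. Proposition~\ref{prop:remove} and the induction hypothesis finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The path $h$ fits $(g^\mu,C^\mu)$ exactly when the bottom row is a clique of $h$. This is necessary for $\Ht^h_\mu=\llt_h$. Indeed, by the first sum in \eqref{eq:coeffs}, that equality implies $\sum_{i\notin C^\mu}q^{n-i}=\sum_{i\notin C^\mu}q^{h_i-i}$, and we have $h_i\le n$ for all $i$. Since $h$ is weakly increasing, it is constant on $I_i$ exactly when it takes equal values at the two endpoints. As $g^\mu_i+1=b(i)$, part (a) follows from Theorem~\ref{thm:general}(a).

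Now let every row be a clique. If $i\in C^\mu$ is the last cell of its row, then $i+1$ and $b(i)$ both lie in the next row, so $h_{i+1}\ge b(i)>g^\mu_i$ and $i$ does not block. Hence if $i,\dots,m-1$ all block, then $i$ and $m$ lie in the same row, and $h_i\ge m$. Thus \eqref{eq:star} holds, and part (b) follows from Theorem~\ref{thm:general}(b).
\end{proof}

\section{Specializations}\label{sec:spec}

\subsection{Macdonald polynomials at $t=q^k$}
Let $\mu$ have $\ell$ rows, put $n_r=\mu_1+\cdots+\mu_r$, and let $k\ge1$. In this subsection only, we number the cells in reverse reading order, so that $(r,j)$ has number $n_r-j+1$. Let $h^{\mu,k}$ be the sequence whose entry at the cell $(r,j)$ is
\[
n_r+k\leg(r,j).
\]
It is a Dyck path whenever it is weakly increasing. This holds, for instance, if $\mu_r\ge k(\ell-r+1)$ for $2\le r\le\ell$, or if $\mu$ is a rectangle with $\mu_1\ge k$.

\begin{corollary}\label{cor:single}
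If $h^{\mu,k}$ is a Dyck path, then $\Ht_\mu[X;q,q^k]\succeq\llt_{h^{\mu,k}}[X;q]$. For a rectangle $\mu=(m^\ell)$ with $m\ge k$, equality holds if and only if $m=k$ or $m\ge k(\ell-1)$.
\end{corollary}
\begin{proof}
Work with a finite alphabet. In \eqref{eq:multi}, set every $t_i=t$, reverse each word, and reverse the order of the alphabet. The sum is unchanged, since it is symmetric. The attacking pairs become the edges of the Dyck path $g$ whose entry at $(r,j)$ is $n_r+\max(\mu_{r+1}-j,0)$. The marked set $C$ now consists of the cells of positive leg. If $i\in C$ lies in row $r$, then $g_i+1$ is the cell above $i$, and the inequality $w_i>w_{g_i+1}$ has weight $q^{n_r-g_i}t^{\leg(i)}$. Therefore $\Ht_\mu[X;q,q^k]=F^h_{g,C}$ for $h=h^{\mu,k}$, and $h$ fits $(g,C)$.

The rows are cliques of $h$. If $i=n_r$ with $r<\ell$, then $h_{i+1}\ge n_{r+1}>g_i$, so $i$ does not block. As before, \eqref{eq:star} holds, and Theorem~\ref{thm:general}(b) gives the inequality.

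For $\mu=(m^\ell)$, the value of $h$ on row $r$ is $mr+k(\ell-r)$. If $m=k$, then $h$ is constant. If $m>k$, the level sets of $h$ are the rows. For $i$ in row $r<\ell$, the interval $I_i$ meets row $r+1$, and it lies inside that row exactly when $k(\ell-r)\le m$. Now apply Theorem~\ref{thm:general}(a).
\end{proof}

The case $m=k$ is the identity $\Ht_{(k^\ell)}[X;q,q^k]=\Ht_{(k\ell)}[X;q,q^k]$. It follows from work of Garsia and Tesler \cite{GT96} and receives two further proofs in \cite[Section~4]{LOR22}. So this identity and Haglund's are both instances of Theorem~\ref{thm:general}.

\subsection{One column}
When $\mu=(1^n)$, the hypothesis of Theorem~\ref{thm:main}(b) holds for every Dyck path. A connected \emph{melting lollipop} is a single vertex or the graph of a path $(2,3,\dots,i,c,n,\dots,n)$, where $c>i$ is the $i$-th entry. Huh, Nam, and Yoo \cite{HNY20} proved that equality holds below for melting lollipops; see also \cite{Wan25}. We obtain the converse, together with a bound for all other paths.

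\begin{corollary}\label{cor:column}
For every Dyck path $h$ of size $n$,
\[
\sum_{\lambda\vdash n}\ \sum_{T\in\syt(\lambda)}q^{\sum_{i\in\Des(T)}(h_i-i)}s_\lambda\ \succeq\ \llt_h[X;q].
\]
Equality holds if and only if every connected component of $h$, with its vertex order, is a melting lollipop.
\end{corollary}
\begin{proof}
By the RSK correspondence, the left-hand side is $\Ht^h_{(1^n)}$. Flatness says that $h_{i+1}=h_{h_i}$ whenever $h_i>i$. This can be checked on each component, and melting lollipops satisfy it.

Conversely, let $h$ be connected and flat. If $h_i\le i+1$ for all $i$, then $h$ is a melting lollipop. Otherwise let $i$ be minimal with $h_i\ge i+2$, and put $d=h_{i+1}$. Flatness at $i$ gives $h_{i+2}=d$. Since $d\ge i+2$, flatness at $i+1$ then gives $h_d=d$. By connectedness $d=n$, so $h$ is a melting lollipop.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:no}}
Suppose that some specialization of \eqref{eq:multi} equals $\llt_h$. Both functions have the form $\sum_wx^w\prod_{i<j,\,w_i>w_j}u_{ij}$ for scalars $u_{ij}$. Such a function determines the multiset of the products $z_i=\prod_{j>i}u_{ij}$, as we now check.

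Expand the function in fundamental quasisymmetric functions by standardizing words. A permutation has inverse descent set $[n-d,n-1]$ exactly when it is a shuffle of $1,2,\dots,n-d-1$ with $n,n-1,\dots,n-d+1$, followed by the letter $n-d$. Its inversions are the pairs $i<j$ for which position $i$ holds one of the $d$ largest letters. The corresponding coefficient is therefore the $d$-th elementary symmetric polynomial in $z_1,\dots,z_{n-1}$, and $z_n=1$.

It follows that the specialization has the form \eqref{eq:P} with integers $e_{ij}$, and that its sequence $(a_i)$ is a rearrangement of $(h_i-i)$. Applying $(q\,d/dq)^2$ to the last sum in \eqref{eq:coeffs} and setting $q=1$ gives
\[
\sum_{i<j}(a_i+a_j)^2-2\sum_ia_i^2-2\sum_ja_jc_j+\sum_{i<j}e_{ij}^2.
\]
The first two sums in \eqref{eq:coeffs} determine the multisets $\{a_i\}$ and $\{c_j\}$. Hence a function of the form \eqref{eq:P} determines the integer
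\[
V=\sum_{i<j}e_{ij}(e_{ij}-1)+\sum_j(a_j-c_j)^2,
\]
all of whose terms are nonnegative. For $\llt_h$ we have $(c_j)=(0,1,1,2,2,2,3,\dots,3,2,2,1)$. So $a_j-c_j$ is $1$ for the first six indices, $-1$ for the last six, and $0$ otherwise. Thus $V=12$.

From now on, $e_{ij}$, $a_i$, and $c_j$ refer to the specialization of $\Ht_\mu$. The values of $a_i$ on the bottom row are $\mu_1-1,\dots,1,0$. Hence $\mu_1\le4$, and $\mu$ has at least $17$ rows. Exactly nine cells have $a_i\ne3$, and since $V=12$, at most six cells have $e_{i,b(i)}\notin\{0,1\}$. So some row $r\ge2$ contains no cell of either kind. On that row $3=a_i=\mu_r-1+e_{i,b(i)}$, which gives $\mu_r\ge3$. In particular $\mu_1\in\{3,4\}$.

Counting attacking pairs shows that $c_{b(i)}=a_i$ for $i\in C^\mu$, and that $c_i=j-1$ if $i$ is the top cell of column $j$. For each column $j$, form the sequence consisting of $j-1$ followed by the values $a_i$ down the column. Its consecutive differences are the numbers $a_i-c_i$, and it ends with $\mu_1-j$. It also contains a $3$, which comes from row $r$ if $j\le3$ and is the initial term if $j=4$. Therefore
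\[
\sum_i|a_i-c_i|\ \ge\ \sum_{j=1}^{\mu_1}\big((4-j)+(3-\mu_1+j)\big)=\mu_1(7-\mu_1)=12.
\]
Since $V=12$, every $e_{ij}$ is $0$ or $1$, and $|a_i-c_i|\le1$ for every $i$. But the last cell then has $a_n=0$ and $c_n\ge\mu_1-1\ge2$, a contradiction.\qed

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Positivity without cliques}
Theorem~\ref{thm:main}(a) has no hypothesis on $h$, whereas part (b) keeps the clique hypothesis of Haglund's conjecture. Theorem~\ref{thm:general} weakens that hypothesis to \eqref{eq:star}, but we have not been able to remove it.

\begin{question}
Does $F^h_{g,C}\succeq\llt_h$ hold whenever $h$ fits $(g,C)$?
\end{question}

For $n\ge4$, the expression in Proposition~\ref{prop:coefficient} is the coefficient of $s_{(n-2,2)}$ in the difference, since the coefficients of $x_1^{n-1}x_2$ agree. So the answer is affirmative for this Schur coefficient.

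\subsection{Other specializations}
Theorem~\ref{thm:main}(a) concerns the specialization \eqref{eq:spec}, and a path that is not $\mu$-flat may still arise from other values of the parameters. Wang's formula for two-headed melting lollipops \cite{Wan25} gives examples with $\mu=(1^n)$. Theorem~\ref{thm:no} shows that some paths never arise, and we do not have a description of all those that do. We also note that Corollary~\ref{cor:single} recovers the stretching symmetry $\Ht_{k\mu}[X;q,q^k]=\Ht_{k\mu'}[X;q,q^k]$ when $\mu$ is a column, but not in general. It therefore gives only a partial answer to the request in \cite[Section~5]{LOR22} for a common generalization of that symmetry and Haglund's identity.

\begin{thebibliography}{HMS23}

\bibitem[AN21]{AN21}
A.~Abreu and A.~Nigro, \emph{Chromatic symmetric functions from the modular law}, J. Combin. Theory Ser. A \textbf{180} (2021); arXiv:2006.00657.

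\bibitem[BC18]{BC18}
P.~Brosnan and T.~Y. Chow, \emph{Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties}, Adv. Math. \textbf{329} (2018), 955--1001.

\bibitem[CM18]{CM18}
E.~Carlsson and A.~Mellit, \emph{A proof of the shuffle conjecture}, J. Amer. Math. Soc. \textbf{31} (2018), 661--697.

\bibitem[CO26]{CO26}
Y.~Cho and J.~Oh, \emph{Haglund--Haiman--Loehr formula via Carlsson--Mellit algebra}, arXiv:2609.03840.

\bibitem[GT96]{GT96}
A.~M. Garsia and G.~Tesler, \emph{Plethystic formulas for Macdonald $q,t$-Kostka coefficients}, Adv. Math. \textbf{123} (1996), 144--222.

\bibitem[GP13]{GP13}
M.~Guay-Paquet, \emph{A modular relation for the chromatic symmetric functions of $(3+1)$-free posets}, arXiv:1306.2400.

\bibitem[HHL05]{HHL05}
J.~Haglund, M.~Haiman, and N.~Loehr, \emph{A combinatorial formula for Macdonald polynomials}, J. Amer. Math. Soc. \textbf{18} (2005), 735--761.

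\bibitem[HMS23]{HMS23}
T.~Horiguchi, M.~Masuda, and T.~Sato, \emph{Modular law through GKM theory}, arXiv:2310.16235.

\bibitem[HNY20]{HNY20}
J.~Huh, S.-Y. Nam, and M.~Yoo, \emph{Melting lollipop chromatic quasisymmetric functions and Schur expansion of unicellular LLT polynomials}, Discrete Math. \textbf{343} (2020); arXiv:1812.03445.

\bibitem[KL23]{KL23}
Y.-H. Kiem and D.~Lee, \emph{Geometry of the twin manifolds of regular semisimple Hessenberg varieties and unicellular LLT polynomials}, arXiv:2307.01130.

\bibitem[KLO22]{KLO22}
D.~Kim, S.~J. Lee, and J.~Oh, \emph{Toward Butler's conjecture}, arXiv:2212.09419.

\bibitem[LLT97]{LLT97}
A.~Lascoux, B.~Leclerc, and J.-Y. Thibon, \emph{Ribbon tableaux, Hall--Littlewood functions, quantum affine algebras, and unipotent varieties}, J. Math. Phys. \textbf{38} (1997), 1041--1068.

\bibitem[Lee21]{Lee21}
S.~J. Lee, \emph{Linear relations on LLT polynomials and their $k$-Schur positivity for $k=2$}, J. Algebraic Combin. \textbf{53} (2021); arXiv:1807.03951.

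\bibitem[LOR22]{LOR22}
S.~J. Lee, J.~Oh, and B.~Rhoades, \emph{Haglund's conjecture for multi-$t$ Macdonald polynomials}, arXiv:2203.04590.

\bibitem[Mac88]{Mac88}
I.~G. Macdonald, \emph{A new class of symmetric functions}, S\'em. Lothar. Combin. \textbf{20} (1988), 131--171.

\bibitem[MS22]{MS22}
M.~Masuda and T.~Sato, \emph{Unicellular LLT polynomials and twin of regular semisimple Hessenberg varieties}, arXiv:2205.15526.

\bibitem[PS73]{PS73}
C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{42} (1973), 47--119.

\bibitem[Wan25]{Wan25}
V.~Wang, \emph{Expanding the unicellular LLT polynomials of two-headed melting lollipops into ribbon Schurs}, arXiv:2504.08187.

\end{thebibliography}

\end{document}
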